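\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cmll}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\GS}{\mathsf{GS}}
\newcommand{\MGL}{\mathsf{MGL}^{\circ}}
\newcommand{\Core}{\mathsf{Core}}
\newcommand{\lpar}{\mathbin{\parr}}
\newcommand{\unit}{\mathord{\circ}}
\newcommand{\emp}{\varnothing}
\newcommand{\cn}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\gof}[1]{\llbracket #1\rrbracket}
\newcommand{\rl}[3]{{\scriptstyle #1}\,\dfrac{#2}{#3}}
\newcommand{\axr}{\mathsf{ax}}
\newcommand{\mixr}{\mathsf{mix}}
\newcommand{\dr}{\mathsf{d}\text{-}\kappa}
\newcommand{\wdt}{\mathsf{wd}_{\otimes}}
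\newcommand{\wdr}{\mathsf{wd}}
\newcommand{\unr}{\mathsf{un}}
\newcommand{\unitor}{\mathsf{unitor}}
\newcommand{\air}{\mathsf{ai}{\downarrow}}
\newcommand{\pdr}{\mathsf{p}{\downarrow}}
\newcommand{\spar}{\mathsf{s}_{\lpar}}
\newcommand{\stens}{\mathsf{s}_{\otimes}}

\title{Sequents for the Graphical Logic $\GS$:\\[4pt]
Completeness Without Cut-Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Acclavio's theorem that the cut-free sequent calculus
$\MGL$ is sound and complete for the deep inference system $\GS$ on undirected
graphs. The proof uses no cut-elimination and no permutation of rules. It rests
on one lemma, by which a subformula can be replaced at the place in a proof
where it is introduced. The only result we import is the modular decomposition
theorem for graphs. Admissibility of cut in both systems is then a short
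corollary.
\end{abstract}

\tableofcontents

\section{Introduction}

A formula built with $\lpar$ and $\otimes$ can be drawn as a graph on its
literals, by reading $\lpar$ as disjoint union and $\otimes$ as join. Only the
\emph{cographs} arise in this way, and already the path on four vertices is
missing. \emph{Graphical logics} remove this restriction and ask which arbitrary
graphs should count as provable.

Two kinds of proof system have been given for the graphical logic extending
multiplicative linear logic with mix. Acclavio, Horne and Stra\ss burger
\cite{AHS20,AHS22} defined the system $\GS$, whose rules rewrite a graph at any
depth, and proved that it admits cut by a long, interdependent development of
\emph{splitting} and \emph{context reduction}. Acclavio \cite{Acc23} (see also
\cite{Acc24}) then introduced a connective for each prime graph, defined the
sequent calculus $\MGL$ on the resulting formulas, and proved that a pure
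formula is provable in $\MGL$ exactly when its graph is provable in $\GS$.

The hard direction goes from $\GS$ to $\MGL$. In \cite{Acc23} each rewriting
step is turned into a provable implication, and these implications are composed
by cuts. This requires the derivability of non-atomic axioms, a cut-elimination
procedure with its key steps, commutations and termination argument, a splitting
lemma, and a second rewriting procedure that eliminates an auxiliary rule. Cuts
are used again to pass between formulas with the same graph.

\paragraph{Main contributions}
We prove the same theorem (Theorem~\ref{thm:main}) by showing directly that
cut-free provability is closed under the rules of $\GS$. After a slight
restriction of the rules, a subformula travels up a proof unchanged until it
becomes principal, and nothing below that point depends on what it is. We can
therefore put another formula in its place and keep the rest of the proof
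(Lemma~\ref{lem:rep}). This one observation takes over the work of both
rewriting procedures. Cuts, non-atomic axioms and even the negation of compound
formulas disappear from the argument.

Several ingredients have precedents. Galor and Schalk \cite[Section~4.1]{GaSc24}
translate deep inference steps of multiplicative linear logic by modifying a
sequent proof where the relevant subformula stands alone. Lemma~\ref{lem:rep} is
a statement of this kind. It strengthens the splitting lemma of \cite{Acc23},
and plays the role of context reduction in \cite{Gug07,AHS22}.
Lemma~\ref{lem:tens} is a syntactic form of the computation with closed sets in
Okada's phase semantics of cut-free proofs \cite{Oka99}; see \cite{AK24} for a
related semantic method in deep inference. The three parts of
Lemma~\ref{lem:clos} are versions of the rules $\mathsf{deep}$,
$\mathsf{d}\text{-}\chi$ and $\mathsf{wd}_{\lpar}$ of \cite{Acc23}. We prove all
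of these from scratch. Our contribution is that, for graphical connectives,
replacement suffices to obtain them and to carry out the whole completeness
proof.

\paragraph{Outline of the paper}
Section~\ref{sec:graphs} fixes the notation. Section~\ref{sec:calculi} presents
$\MGL$ and its restriction, and proves the replacement lemma and its
consequences. Section~\ref{sec:GS} proves the theorem. Section~\ref{sec:cut},
which the theorem does not need, deduces the admissibility of cut.
Section~\ref{sec:conc} concludes.

\section{From Graphs To Formulas}\label{sec:graphs}

In this section we collect the definitions we need, following
\cite{AHS22,Acc23}, and state the one classical theorem we use.

\subsection{Graphs and Contexts}

\defn{Graphs} are finite, simple and undirected. Their vertices are labeled by
\defn{literals} $a$ or $a^\bot$, where $a$ is an atom, and they are identified
up to label-preserving isomorphism. The empty graph is $\emp$. The \defn{dual}
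$G^\bot$ is obtained by complementing the edges of $G$ and negating its labels.

For an unlabeled graph $Q$ on $[n]=\{1,\dots,n\}$, the \defn{composition}
$Q\cn{G_1,\dots,G_n}$ is the disjoint union of the \defn{factors} $G_i$, with
all edges between $G_i$ and $G_j$ added whenever $ij$ is an edge of $Q$. Factors
may be empty. Its dual is $Q^\bot\cn{G_1^\bot,\dots,G_n^\bot}$. The two-vertex
graphs without and with an edge are $\lpar$ and $\otimes$. We write their
compositions infix; both are associative and commutative with unit $\emp$.

A \defn{module} is a set of vertices which all have the same neighbors outside
the set. A graph with at least two vertices is \defn{prime} if its only modules
are the empty set, the singletons and the whole vertex set.

A \defn{context} $C$ is a graph with one special vertex $\Box$. We obtain $C[G]$
by replacing $\Box$ with $G$ and joining every vertex of $G$ to the neighbors of
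$\Box$. In particular, $C[\emp]$ is $C$ with $\Box$ deleted. A context is
\defn{elementary} if it has the form
\[
B=P\cn{\Box,M_2,\dots,M_n}
\qquad\text{with $P$ prime and all $M_i\neq\emp$.}
\]
Note that then $B[\emp]\neq\emp$.

\subsection{Formulas and Modular Decomposition}

Fix a set $\mathcal P$ containing, for each isomorphism class of unlabeled prime
graphs, one representative on a vertex set $[n]$. \defn{Formulas} are generated
by
\[
\phi::=\unit\mid a\mid a^\bot\mid\kappa_P\cn{\phi_1,\dots,\phi_n}
\qquad(P\in\mathcal P\text{ with $n$ vertices}),
\]
where the $\phi_i$ are called \defn{arguments}. We write $\kappa_{\lpar}$ and
$\kappa_\otimes$ as infix $\lpar$ and $\otimes$. The graph of a literal is a
single vertex with that label, $\gof\unit=\emp$, and
$\gof{\kappa_P\cn{\phi_1,\dots,\phi_n}}=P\cn{\gof{\phi_1},\dots,\gof{\phi_n}}$.
A formula is \defn{unit-free} if $\unit$ does not occur in it. It is \defn{pure}
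if it contains a literal and each of its subformulas without literals is
$\unit$. A \defn{sequent} $\Gamma$ is a finite multiset of formulas, and
$\gof\Gamma$ is the $\lpar$ of their graphs.

\begin{theorem}[Modular decomposition \cite{Gal67}; see \cite{HP10}]
\label{thm:mod}
Every non-empty graph is the graph of a unit-free formula. Two unit-free
formulas with the same graph are related by a sequence of steps of the following
kinds, applied to subformulas:
\begin{itemize}
\item associativity of $\lpar$ or of $\otimes$;
\item replacing $\kappa_P\cn{\phi_1,\dots,\phi_n}$ by
$\kappa_P\cn{\phi_{\sigma(1)},\dots,\phi_{\sigma(n)}}$, for an automorphism
$\sigma$ of $P$.
\end{itemize}
\end{theorem}

This is the existence and uniqueness of the modular decomposition tree, with its
parallel and series nodes written using binary connectives. Treating $\Box$ as
one more label, we see that every context has the form
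$B_1[\cdots B_r[\Box]\cdots]$ with $r\ge0$ and all $B_i$ elementary.

\section{Sequent Calculi With Graphical Connectives}\label{sec:calculi}

In this section we recall $\MGL$ and single out the restricted rules that
suffice for completeness. We then prove that provability with these rules
depends only on the graph of a sequent, and establish three closure properties.

\begin{definition}[\cite{Acc23}]
The system $\MGL$ has the following rules.
\begin{gather*}
\rl{\axr}{}{a,a^\bot}
\qquad
\rl{\lpar}{\Gamma,\phi,\psi}{\Gamma,\phi\lpar\psi}
\qquad
\rl{\otimes}{\Gamma,\phi\qquad\Delta,\psi}{\Gamma,\Delta,\phi\otimes\psi}
\qquad
\rl{\mixr}{\Gamma\qquad\Delta}{\Gamma,\Delta}
\\[6pt]
\rl{\dr}
{\Gamma_1,\phi_1,\psi_{f(1)}\qquad\cdots\qquad\Gamma_n,\phi_n,\psi_{f(n)}}
{\Gamma_1,\dots,\Gamma_n,\kappa_P\cn{\phi_1,\dots,\phi_n},
 \kappa_Q\cn{\psi_1,\dots,\psi_n}}
\\[6pt]
\rl{\wdt}
{\Gamma,\phi_k\qquad
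 \Delta,\kappa_P\cn{\phi_1,\dots,\phi_{k-1},\unit,\phi_{k+1},\dots,\phi_n}}
{\Gamma,\Delta,\kappa_P\cn{\phi_1,\dots,\phi_n}}
\\[6pt]
\rl{\unitor}
{\Gamma,\chi\cn{\phi_1,\dots,\phi_n}}
{\Gamma,\kappa_P\cn{\phi_1,\dots,\phi_k,\unit,\phi_{k+1},\dots,\phi_n}}
\end{gather*}
In $\dr$, the map $f$ is an isomorphism from $P^\bot$ to $Q$; it accounts for
the permutations attached to this rule in \cite{Acc23}. In $\unitor$, the
formula $\chi\cn{\phi_1,\dots,\phi_n}$ is obtained by substituting the $\phi_i$,
in some order, for the $n$ occurrences of literals in a formula $\chi$, and the
two displayed formulas must have the same non-empty graph.

The members of $\Gamma$, $\Delta$ and $\Gamma_i$ are \defn{side formulas}. The
other members of the conclusion are \defn{principal}.
\end{definition}

Each rule preserves purity, so provable sequents contain only pure formulas.
\emph{From now on, all members of sequents are pure.}

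The side condition of $\unitor$ looks inside the arguments, so it may fail after
one of them is changed. We avoid this as follows. Let
$\phi=\kappa_P\cn{\phi_1,\dots,\phi_n}$ and let $I\subseteq[n]$ be non-empty.
Take a unit-free formula for the subgraph of $P$ induced by $I$, with each
vertex $i$ labeled by a fresh atom $x_i$, and substitute $\phi_i$ for $x_i$. We
call any formula so obtained a \defn{restriction} of $\phi$, and denote it by
$\phi|_I$. Its graph is $\gof\phi$ with the factors outside $I$ deleted.

\begin{definition}
The system $\Core$ has the rules $\axr$, $\lpar$, $\mixr$, the rule $\dr$ for
$n>2$, the empty sequent as an axiom, and two more rules, in which
$\phi=\kappa_P\cn{\phi_1,\dots,\phi_n}$:
\[
\rl{\wdr}{\Gamma,\phi_k\qquad\Delta,\phi|_{[n]\setminus\{k\}}}
{\Gamma,\Delta,\phi}
\quad(P\neq{\lpar},\text{ no $\phi_i$ is }\unit)
\qquad
\rl{\unr}{\Gamma,\phi|_I}{\Gamma,\phi}
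\quad(I=\{i\mid\phi_i\neq\unit\}\neq[n]).
\]
We write $\vdash\Gamma$, without subscript, if $\Gamma$ is provable in $\Core$.
\end{definition}

\begin{obs}\label{obs:principal}
In $\Core$, a literal is principal only in $\axr$, and a formula with an
argument $\unit$ only in $\unr$. Among the remaining formulas, a
$\lpar$-formula is principal only in the rule $\lpar$, and a $\otimes$-formula
only in $\wdr$, which is then the rule $\otimes$. All others are principal only
in $\wdr$ and $\dr$.
\end{obs}

\begin{lemma}\label{lem:core}
If $\Gamma$ is non-empty and $\vdash\Gamma$, then $\vdash_{\MGL}\Gamma$.
\end{lemma}
\begin{proof}
The empty sequent can only be a premise of $\mixr$, which is then redundant. The
rule $\wdr$ is $\unitor$ followed by $\wdt$. For $\unr$, let $\phi$ have $r\ge1$
arguments equal to $\unit$. Then $r-1$ instances of $\unitor$, each passing from
a formula $\theta$ to $\theta\lpar\unit$, lead from $\phi|_I$ to
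$(\cdots(\phi|_I\lpar\unit)\cdots)\lpar\unit$. This formula has the graph of
$\phi$, and is built from all the arguments of $\phi$ except one $\unit$. So one
more $\unitor$ gives $\phi$.
\end{proof}

\subsection{Properties of the System $\Core$}

We write $\Sigma[\phi]$ for a sequent with a marked occurrence of a subformula
$\phi$, at any depth.

\begin{lemma}[Replacement]\label{lem:rep}
If $\vdash\Sigma[\phi]$ and $\phi\neq\unit$, then there is a sequent $\Delta$
such that, for every sequent $\Theta$ and pure formula $\psi$:
\begin{enumerate}
\item[(i)] $\Delta,\phi$ has a proof in whose last rule $\phi$ is principal;
\item[(ii)] $\vdash\Delta,\Theta,\psi$ implies $\vdash\Sigma[\psi],\Theta$;
\item[(iii)] if the marked occurrence is a member of the sequent, say
$\Sigma[\phi]=\Gamma,\phi$, then $\vdash\Delta,\Theta$ implies
$\vdash\Gamma,\Theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
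By induction on the proof of $\Sigma[\phi]$. If $\phi$ is principal in the last
rule, let $\Delta$ be the rest of the sequent.

Otherwise $\phi$ lies in a side formula or in an argument of a principal
formula. Every side formula, and every such argument other than $\unit$, is
copied unchanged to exactly one place in the premises. So the marked occurrence
has exactly one copy, in a premise $\Sigma'[\phi]$. Take the $\Delta$ given by
the induction hypothesis for this premise. The conditions on the rules of
$\Core$ depend only on the connectives and on which arguments are $\unit$. Hence
the same rule, with its other premises unchanged, derives $\Sigma[\psi],\Theta$
from $\Sigma'[\psi],\Theta$. This proves (ii). In (iii), $\phi$ is itself a side
formula, and we replace it by $\Theta$ in that premise and in the conclusion.
\end{proof}

\begin{lemma}[Tensors]\label{lem:tens}
Let $\tau$ be any bracketing of $\phi_1\otimes\dots\otimes\phi_n$, with all
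$\phi_i$ pure. Let $\Lambda$ be a sequent such that, for all
$\Gamma_1,\dots,\Gamma_n$,
\[
\vdash\Gamma_1,\phi_1\quad\dots\quad\vdash\Gamma_n,\phi_n
\qquad\text{imply}\qquad
\vdash\Gamma_1,\dots,\Gamma_n,\Lambda .
\]
Then $\vdash\Gamma,\tau$ implies $\vdash\Gamma,\Lambda$.
\end{lemma}
\begin{proof}
By induction on $n$, the case $n=1$ being the hypothesis. Let
$\tau=\tau'\otimes\tau''$, where $\tau'$ contains $\phi_1,\dots,\phi_k$.
Lemma~\ref{lem:rep}(i) and Observation~\ref{obs:principal} give
$\vdash\Delta',\tau'$ and $\vdash\Delta'',\tau''$, and by (iii) it suffices to
prove $\vdash\Delta',\Delta'',\Lambda$.

Whenever $\vdash\Gamma_i,\phi_i$ for all $i\le k$, the induction hypothesis
applies to $\tau''$ and the sequent $\Gamma_1,\dots,\Gamma_k,\Lambda$, and gives
$\vdash\Gamma_1,\dots,\Gamma_k,\Delta'',\Lambda$. Therefore the induction
hypothesis applies to $\tau'$ and the sequent $\Delta'',\Lambda$, and gives
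$\vdash\Delta',\Delta'',\Lambda$.
\end{proof}

\subsection{Provability as a Property of Graphs}

\begin{lemma}[Invariance]\label{lem:inv}
If $\vdash\Gamma$ and $\gof\Gamma=\gof{\Gamma'}$, then $\vdash\Gamma'$.
\end{lemma}
\begin{proof}
If the graph is empty, so are both sequents. Otherwise we may assume that both
are single formulas, because the rule $\lpar$ is invertible by
Lemma~\ref{lem:rep}(i),(iii) and Observation~\ref{obs:principal}.

Next we remove the units. Let $\phi$ be a subformula with an argument $\unit$,
and let $I$ be as in $\unr$. If $\vdash\Sigma[\phi]$, then the rule in (i) is
$\unr$, so (ii) gives $\vdash\Sigma[\phi|_I]$ for some restriction $\phi|_I$.
Conversely, if $\vdash\Sigma[\phi|_I]$, we extend the proof of $\Delta,\phi|_I$
from (i) by $\unr$, and (ii) gives $\vdash\Sigma[\phi]$. The sequent
$\Sigma[\phi|_I]$ has the same graph as $\Sigma[\phi]$ and fewer units. So we
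may assume that $\Gamma$ and $\Gamma'$ are unit-free.

It now suffices to treat one step of Theorem~\ref{thm:mod}, replacing a
subformula $\phi$ by $\phi'$. By Lemma~\ref{lem:rep} we only need to prove
$\Delta,\phi'$, given a proof of $\Delta,\phi$ in whose last rule $\phi$ is
principal.
\begin{itemize}
\item For associativity of $\lpar$, invert the rule $\lpar$ twice and apply it
twice.
\item For associativity of $\otimes$, use Lemma~\ref{lem:tens} with $n=3$,
$\tau=\phi$ and $\Lambda=\phi'$. Its hypothesis holds by two applications of the
rule $\otimes$.
\item For an automorphism, the same rule derives $\Delta,\phi'$ from the same
premises. This is clear for $\lpar$. For $\wdr$, a restriction of $\phi$
omitting an argument is also a restriction of $\phi'$ omitting that argument.
For $\dr$, compose $f$ with the automorphism or its inverse.\qedhere
\end{itemize}
\end{proof}

Write $\Vdash G$ if some sequent with graph $G$ is provable in $\Core$. By
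Lemma~\ref{lem:inv} all of them are then provable, so we may always choose the
formulas that suit us. Read on graphs, the rules of $\Core$ and
Lemma~\ref{lem:rep} give the following facts.
\begin{enumerate}
\item[(W)] If $B$ is elementary, $\Vdash G\lpar M$ and $\Vdash H\lpar B[\emp]$,
then $\Vdash G\lpar H\lpar B[M]$.

This is $\mixr$ if $M=\emp$ or $B=\Box\lpar M_2$, and $\wdr$ otherwise.

\item[(D)] If $P$ is prime, all $M_i,N_i$ are non-empty, and
$\Vdash G_i\lpar M_i\lpar N_i$ for all $i\in[n]$, then
\[
\Vdash G_1\lpar\dots\lpar G_n\lpar P\cn{M_1,\dots,M_n}
\lpar P^\bot\cn{N_1,\dots,N_n}.
\]
This is $\dr$ if $n>2$. If $n=2$ we may assume $P={\otimes}$, and it is (W) with
$B=\Box\otimes M_2$.

\item[(R)] If $\Vdash C[K]$ and $K\neq\emp$, then there is a graph $D$ such that
$\Vdash D\lpar K$ and, for all $G$ and all $K'\neq\emp$,
$\;\Vdash G\lpar D\lpar K'$ implies $\Vdash G\lpar C[K']$.

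This is Lemma~\ref{lem:rep}(i),(ii), applied to a formula for $C$ in which a
formula for $K$ replaces $\Box$.
\end{enumerate}

\begin{lemma}[Closure]\label{lem:clos}
For every context $C$ and all graphs $G$ and $M$:
\begin{enumerate}
\item[(a)] if $\Vdash G\lpar M$ and $\Vdash C[\emp]$, then $\Vdash G\lpar C[M]$;
\item[(b)] \textup{(D)} holds with any graph $Q$ on $[n]$, $n\geq1$, in place of
$P$, and with possibly empty $M_i,N_i$;
\item[(c)] if $\Vdash G\lpar C[M]$, then $\Vdash G\lpar M\lpar C[\emp]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $C=\Box$ there is nothing to prove. Otherwise $C=C'[B]$ with $B$
elementary. Apply (R) to $C'[K]$ with $K=B[\emp]$, obtaining
$\Vdash D\lpar B[\emp]$. Then (W) gives $\Vdash G\lpar D\lpar B[M]$, and hence
$\Vdash G\lpar C'[B[M]]$.

\smallskip
(b) By induction on $n$, the case $n=1$ being trivial. Suppose that $M_i=\emp$
for some $i$, so that $\Vdash G_i\lpar N_i$. Apply the induction hypothesis to
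$Q$ without the vertex $i$, and then use (a) to insert $N_i$ as the $i$-th
factor of $Q^\bot$. The case $N_i=\emp$ is symmetric.

If no factor is empty, write $Q=P\cn{Q_1,\dots,Q_m}$ with $P$ prime and all
$Q_j$ non-empty. Then $Q^\bot=P^\bot\cn{Q_1^\bot,\dots,Q_m^\bot}$. Apply the
induction hypothesis to each $Q_j$, and then (D) to $P$.

\smallskip
(c) By induction on the number of vertices of $C$. We may assume $M\neq\emp$ and
$C\neq\Box$, so $C=C'[B]$ with $B=P\cn{\Box,M_2,\dots,M_n}$ elementary.
Represent $G\lpar C[M]$ by a unit-free sequent in which $B[M]$ is a subformula
$\phi$ whose arguments have the graphs $M,M_2,\dots,M_n$. Take $\Delta$ from
Lemma~\ref{lem:rep} and put $D=\gof\Delta$. By (ii), with $\gof\Theta=M$ and
$\gof\psi=B[\emp]$, it suffices to show
\begin{equation}\label{eq:goal}
\Vdash D\lpar M\lpar B[\emp].
\end{equation}
Consider the rule in (i), in which $\phi$ is principal.
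\begin{itemize}
\item It is $\lpar$. Then its premise has the graph in \eqref{eq:goal}.
\item It is $\wdr$ on the argument $M$. Then $D=D_1\lpar D_2$ with
$\Vdash D_1\lpar M$ and $\Vdash D_2\lpar B[\emp]$, and $\mixr$ gives
\eqref{eq:goal}.
\item It is $\wdr$ on an argument $M_k$. Then $D=D_1\lpar D_2$ with
$\Vdash D_1\lpar M_k$ and $\Vdash D_2\lpar C''[M]$, where $C''$ is $B$ with
$M_k$ deleted. As $C''$ is smaller than $C$, the induction hypothesis gives
$\Vdash D_2\lpar M\lpar C''[\emp]$. Putting $M_k$ back by (a) gives
\eqref{eq:goal}.
\item It is $\dr$. Then
$D=D_1\lpar\dots\lpar D_n\lpar P^\bot\cn{N_1,\dots,N_n}$ with
$\Vdash D_1\lpar M\lpar N_1$ and $\Vdash D_i\lpar M_i\lpar N_i$ for $i\ge2$. Now
(b), with $G_1=D_1\lpar M$, $M_1=\emp$ and $G_i=D_i$ for $i\ge2$, gives
\eqref{eq:goal}.\qedhere
\end{itemize}
\end{proof}

\section{Soundness and Completeness for $\GS$}\label{sec:GS}

In this section we recall $\GS$, in the formulation of \cite{Acc23}, and prove
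the two directions of the theorem.

\begin{definition}
The rules of $\GS$, written from premise to conclusion, are
\[
\begin{array}{l@{\qquad}r@{\;\longrightarrow\;}l}
\air   & \emp & a^\bot\lpar a\\[2pt]
\spar  & B[M\lpar N] & M\lpar B[N]\\[2pt]
\stens & M\otimes B[N] & B[M\otimes N]\\[2pt]
\pdr   & (M_1\lpar N_1)\otimes\dots\otimes(M_n\lpar N_n)
       & P\cn{M_1,\dots,M_n}\lpar P^\bot\cn{N_1,\dots,N_n}
\end{array}
\]
where $B$ is elementary, $P$ is prime, $M$, $M_i$ and $N_i$ are non-empty, and
$N$ is arbitrary. A \defn{step} rewrites $C[K]$ to $C[K']$, for a context $C$
and a rule instance $K\to K'$. We write $\to^*$ for a finite sequence of steps,
and $\vdash_{\GS}G$ if $\emp\to^*G$.
\end{definition}

\begin{lemma}[Soundness]\label{lem:sound}
If $\vdash_{\MGL}\Gamma$, then $\vdash_{\GS}\gof\Gamma$.
\end{lemma}
\begin{proof}
Suppose $\vdash_{\GS}G\lpar M$ and $\vdash_{\GS}C[\emp]$. Then
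\begin{equation}\label{eq:insert}
\emp\;\to^*\;C[\emp]\;\to^*\;C[G\lpar M]\;\to^*\;G\lpar C[M].
\end{equation}
The second part runs the proof of $G\lpar M$ inside $C$. The third, needed only
if $G\neq\emp$, moves $G$ outwards by one $\spar$ for each elementary context
composing $C$.

Now use induction on the proof of $\Gamma$. The axiom is $\air$, and the rules
$\lpar$ and $\unitor$ do not change the graph. On graphs, the rules $\otimes$
and $\wdt$ are instances of \eqref{eq:insert}, and so is $\mixr$, with $M=\emp$.
For $\dr$, the premises have graphs $G_i\lpar M_i\lpar N_i$, where
$M_i=\gof{\phi_i}$ and $N_i=\gof{\psi_{f(i)}}$ are non-empty by purity. Using
\eqref{eq:insert} $n-1$ times we prove
$G_1\lpar\dots\lpar G_n\lpar
\bigl((M_1\lpar N_1)\otimes\dots\otimes(M_n\lpar N_n)\bigr)$,
and one $\pdr$ gives the conclusion.
\end{proof}

\begin{lemma}[Completeness]\label{lem:compl}
If $\vdash_{\GS}G$, then $\Vdash G$.
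\end{lemma}
\begin{proof}
Since $\Vdash\emp$, it suffices to show that $\Vdash C[K]$ implies
$\Vdash C[K']$ for every rule instance $K\to K'$. For $\air$ this is
Lemma~\ref{lem:clos}(a) with $G=\emp$ and $M=a^\bot\lpar a$. In the other rules
$K$ and $K'$ are non-empty, so by (R) it suffices to show that $\Vdash D\lpar K$
implies $\Vdash D\lpar K'$.
\begin{itemize}
\item For $\spar$, this is Lemma~\ref{lem:clos}(c) for the context
$B[\Box\lpar N]$.
\item For $\stens$, by Lemma~\ref{lem:tens} it suffices that $\Vdash G_1\lpar M$
and $\Vdash G_2\lpar B[N]$ imply $\Vdash G_1\lpar G_2\lpar B[M\otimes N]$. This
is Lemma~\ref{lem:clos}(a) for the context $G_2\lpar B[\Box\otimes N]$.
\item For $\pdr$, by Lemma~\ref{lem:tens} it suffices that
$\Vdash G_i\lpar M_i\lpar N_i$ for all $i$ implies
$\Vdash G_1\lpar\dots\lpar G_n\lpar K'$. This is
Lemma~\ref{lem:clos}(b).\qedhere
\end{itemize}
\end{proof}

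\begin{theorem}\label{thm:main}
For every non-empty graph $G$ and every pure formula $\phi$ with $\gof\phi=G$,
\[
\vdash_{\GS}G\qquad\text{if and only if}\qquad\vdash_{\MGL}\phi .
\]
The same holds with a non-empty sequent of pure formulas in place of $\phi$.
\end{theorem}
\begin{proof}
Let $\gof\Gamma=G$. If $\vdash_{\GS}G$, then $\vdash\Gamma$ by
Lemmas~\ref{lem:compl} and~\ref{lem:inv}, and so $\vdash_{\MGL}\Gamma$ by
Lemma~\ref{lem:core}. The converse is Lemma~\ref{lem:sound}.
\end{proof}

\begin{remark}\label{rem:variants}
The proof also covers the formulations of $\GS$ in \cite{AHS20,AHS22}. These
omit $\stens$ and use the switch $C[M]\to M\lpar C[\emp]$ for general contexts.
They have $\pdr$ only for $n>2$, but allow certain empty factors, always with
$M_i\lpar N_i\neq\emp$. Lemma~\ref{lem:sound} still holds, since its proof never
uses $\stens$, and $\dr$ with $n=2$ is on graphs an instance of
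\eqref{eq:insert}. Lemma~\ref{lem:compl} still holds, since
Lemma~\ref{lem:clos} allows general contexts and empty factors. In particular,
all these formulations prove the same graphs.
\end{remark}

\section{Admissibility of Cut as a Consequence}\label{sec:cut}

In this section we recover the result from which the proof in \cite{Acc23}
starts.

\begin{corollary}[\cite{AHS22,Acc23}]
If $\vdash_{\GS}G\lpar A$ and $\vdash_{\GS}H\lpar A^\bot$, then
$\vdash_{\GS}G\lpar H$. Consequently, if $\MGL$ proves $\Gamma,\phi$ and
$\Gamma',\phi'$ with $\gof{\phi'}=\gof\phi^\bot$, and $\Gamma,\Gamma'$ is
non-empty, then it proves $\Gamma,\Gamma'$.
\end{corollary}
\begin{proof}
The second claim follows from the first by Theorem~\ref{thm:main}. By
Lemmas~\ref{lem:core}, \ref{lem:sound} and~\ref{lem:compl}, the predicates
$\vdash_{\GS}$ and $\Vdash$ coincide. We prove the first claim for $\Vdash$, by
induction on the number of vertices of $A$. If $A=\emp$, use $\mixr$.

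Otherwise $A$ is a single vertex or $A=P\cn{A_1,\dots,A_n}$, with $P$ prime and
non-empty factors. Represent $A$ and $A^\bot$ by unit-free formulas $\phi$ and
$\phi'$, whose arguments in the latter case have the graphs $A_i$ and
$A_i^\bot$. Lemma~\ref{lem:rep} gives proofs of $\Delta,\phi$ and
$\Delta',\phi'$ in whose last rules $\phi$ and $\phi'$ are principal. Put
$D=\gof\Delta$ and $D'=\gof{\Delta'}$. By two uses of (iii), it suffices to show
$\Vdash D\lpar D'$.
\begin{itemize}
\item If $A$ is a single vertex, then $\Delta,\Delta'$ is an axiom.
\item Suppose one of the two rules is $\wdr$, say the first. This covers $n=2$,
where $\phi$ or $\phi'$ is a $\otimes$-formula. Then $A=B[M]$ and
$D=D_1\lpar D_2$, with $\Vdash D_1\lpar M$ and $\Vdash D_2\lpar B[\emp]$.
Lemma~\ref{lem:clos}(c) turns $\Vdash D'\lpar A^\bot$ into
$\Vdash D'\lpar M^\bot\lpar B[\emp]^\bot$. Apply the induction hypothesis to $M$
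and then to $B[\emp]$.
\item Otherwise both rules are $\dr$. Their premises have graphs
$D_i\lpar A_i\lpar N_i$ and $D'_i\lpar A_i^\bot\lpar M_i$, where
\[
D=D_1\lpar\dots\lpar D_n\lpar P^\bot\cn{N_1,\dots,N_n},
\qquad
D'=D'_1\lpar\dots\lpar D'_n\lpar P\cn{M_1,\dots,M_n}.
\]
The induction hypothesis gives $\Vdash D_i\lpar D'_i\lpar M_i\lpar N_i$ for all
$i$, and (D) concludes.\qedhere
\end{itemize}
\end{proof}

\section{Conclusion and Future Works}\label{sec:conc}

We have proved that $\MGL$ and $\GS$ prove the same non-empty graphs, for every
choice of pure formula representing the graph, while working only with cut-free
proofs. The replacement lemma reduces a rewriting step at any depth to a
question about a principal formula. The same lemma handles units, the choice of
formula and, afterwards, cut.

Two questions remain. First, we have not estimated how the size of a sequent
proof grows along a derivation in $\GS$. Second, our argument starts from a
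sequent calculus, so it does not apply as it stands to the systems on mixed
graphs of \cite{AHMS22}. These extend the logic $\mathsf{BV}$, for which deep
inference is necessary \cite{Tiu06}. It would be useful to find a restricted
deep system for them which satisfies a replacement lemma.

\end{document}
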